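\documentclass[11pt]{article}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\hw}{\widehat{w}}

\begin{document}

\title{Bayesian Network Design Beyond Convex Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider network users who draw their requests independently and must choose their routes without seeing each other's requests. Emek et al.\ (ESA 2019) proved that this costs only a constant factor when the cost functions are sums of convex powers, and left out startup costs. We prove that in undirected networks it costs only a polylogarithmic factor for \emph{all} monotone cost functions of polynomial growth, with a different function on every edge and vertex. The proof is a polynomial time black-box reduction to the full information problem that uses polylogarithmically many samples of the prior. A nearly logarithmic loss is unavoidable, and startup costs on the edges already rule out a constant loss. For edge costs and a common sink, the loss is constant and two samples suffice.
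\end{abstract}

\section{Introduction}
\label{sec:intro}
A network device usually incurs one cost for being switched on and another that grows with its load. The first cost rewards users for gathering on a few devices, while the second rewards them for spreading out. Which users should share which devices depends on the requests of all of them, yet each user may know only her own. How much is lost because of this?

Alon et al.~\cite{AEFT} formalized the loss as \emph{Bayesian ignorance}. Emek, Kutten, Lavi, and Shi~\cite{EKLS19} introduced its algorithmic counterpart, the \emph{Bayesian competitive ratio (BCR)}, and obtained a constant BCR for independent requests and cost functions that are sums of convex powers. Under such costs, users never need to meet on purpose. The \emph{startup costs} of the standard energy model \cite{AAZ,EKLS18} change this, and Emek et al.\ point out that their technique does not handle them.

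We show that in undirected networks the shape of the cost functions is almost irrelevant. For arbitrary monotone costs of polynomial growth, every approximation algorithm for routing with full information yields a Bayesian algorithm that is worse by only a polylogarithmic factor. The algorithm solves a few sampled instances and turns their loads into prices. Its analysis rests on a structural property of shortest paths: if the lengths in a known undirected graph are perturbed by a total of $k$, then $k \cdot \operatorname{polylog} n$ bits suffice to tell the pairs at distance at most $1$ from those at distance larger than a constant.

\subsection{Model}
\label{sec:model}
We describe routing first and abstract requests afterwards.

\subsubsection{Special Case: Bayesian Routing}
A \emph{network} is a directed or undirected graph. Its vertices and edges form the set $E$ of \emph{resources}, and $n=|E|$. A routing \emph{request} is a vertex pair $(u,v)$, and its \emph{actions} are the $(u,v)$-paths, viewed as sets of resources. A request with $u=v$ is \emph{idle} and has the empty action. Every request is assumed to have at least one action.

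There are $N$ agents. Agent $i$ has a finite set $T_i$ of requests, called her \emph{types}, and a prior distribution $p_i$ over $T_i$. The \emph{type profile} $t=(t_1,\dots,t_N)$ is drawn from the product distribution $p=p_1\times\dots\times p_N$. Let $A^t$ be the set of profiles $a=(a_1,\dots,a_N)$ in which each $a_i$ is an action for $t_i$. The \emph{load} of $a$ on $e$ is $l^a_e=|\{i: e\in a_i\}|$, and
\[
C(a)=\sum_{e\in E}F_e(l^a_e), \qquad \OPT(t)=\min_{a\in A^t}C(a).
\]

\paragraph{Cost Functions}
Fix a constant $\alpha\ge1$. A function $F_e:\mathbb{Z}_{\ge0}\to\mathbb{R}_{\ge0}$ has \emph{degree $\alpha$} if $F_e(0)=0$ and
\begin{equation}\label{eq:degree}
F_e(l)\;\le\;F_e(l')\;\le\;(l'/l)^{\alpha}F_e(l)\qquad\text{for all }1\le l\le l' .
\end{equation}
This is our only assumption on the costs. It holds for all nondecreasing concave functions, for the functions considered in \cite{EKLS18,EKLS19}, and in particular for the \emph{energy costs}
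\begin{equation}\label{eq:energy}
F_e(l)=\sigma_e+\xi_e\, l^{\alpha}\qquad(l\ge1)
\end{equation}
with arbitrary $\sigma_e,\xi_e\ge0$. Every nondecreasing $F$ with $F(2l)\le2^\alpha F(l)$, such as a subadditive function, is within a factor $2^\alpha$ of the degree $\alpha$ function $\min_{1\le k\le l}F(k)(l/k)^\alpha$. We say that a network has \emph{edge costs} if all its vertices have cost zero.

\paragraph{Bayesian Competitive Ratio}
A \emph{strategy} $s_i$ maps each type in $T_i$ to one of its actions. The cost of a strategy profile $s$ is $C(s)=\Ex_{t\sim p}[C(s_1(t_1),\dots,s_N(t_N))]$. The \emph{Bayesian ignorance} of an instance is $\min_sC(s)/\Ex[\OPT(t)]$. An algorithm has BCR at most $r$ if on every instance its output satisfies $\Ex[C(s)]\le r\cdot\Ex[\OPT(t)]$. Unlike the algorithm of \cite{EKLS19}, ours is randomized, and the first expectation is over its preprocessing stage.

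\paragraph{Full Information Solvers}
A \emph{$\beta$-solver} is a procedure that receives a whole type profile $t$ and returns $a\in A^t$ of expected cost at most $\beta\cdot\OPT(t)$. A prior may be concentrated on a single profile, so an algorithm with BCR $\beta$ is in particular a $\beta$-solver. Our main result is an approximate converse. Throughout, $n,N\ge4$, and hidden constants may depend on $\alpha$.

\begin{theorem}\label{thm:routing}
Consider Bayesian routing with arbitrary vertex and edge costs of degree $\alpha$. Given access to a $\beta$-solver, there is a polynomial time algorithm with BCR $O(\beta J)$, where
\begin{enumerate}
\item[(a)] $J=O(\log^6n\log N)$ in undirected networks;
\item[(b)] $J=O(\log^2n\log N)$ in directed networks in which all requests have a common sink.
\end{enumerate}
The algorithm calls the solver $J$ times and accesses $p$ only through $J+1$ samples.
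\end{theorem}

With an exact solver, the theorem shows that the Bayesian ignorance of undirected routing is polylogarithmic, with an exponent that does not depend on $\alpha$. To our knowledge, only polynomial bounds were available before, even for the edge costs \eqref{eq:energy}. The constant ratio of \cite{EKLS19} cannot be retained, regardless of running time.

\begin{theorem}\label{thm:lower}
For every $\alpha\ge1$ and infinitely many $n$, the Bayesian ignorance of routing can be
\begin{enumerate}
\item[(a)] $\Omega(\log n/\log\log n)$ in each of the two settings of Theorem~\ref{thm:routing};
\item[(b)] $\Omega(\log\log n/\log\log\log n)$ in undirected networks with edge costs of the form \eqref{eq:energy}.
\end{enumerate}
\end{theorem}

Part (a) is essentially the set cover bound of Grandoni et al.~\cite{GGLMSS}, and we include it for completeness. Together with Theorem~\ref{thm:routing}, it shows that the worst Bayesian ignorance of undirected routing is $(\log (nN))^{\Theta(1)}$.

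\subsubsection{Bayesian Generalized Network Design}
In \emph{Bayesian generalized network design (BGND)} \cite{EKLS19}, $E$ is an abstract set of $n$ resources, and a request is an implicitly given nonempty collection of actions $a\subseteq E$. All other definitions are unchanged. For example, a \emph{multi-routing} request is a set of vertex pairs, and its actions are the subgraphs that connect every pair. This includes \emph{set connectivity}, where a set of terminals has to be connected.

\paragraph{Action Oracles}
For a \emph{length vector} $\lambda\in\mathbb{R}^E_{\ge0}$ and a request $r$, let $\lambda(a)=\sum_{e\in a}\lambda_e$, and let $d_\lambda(r)$ be the minimum of $\lambda(a)$ over the actions of $r$. An \emph{action $\varrho$-oracle} deterministically returns an action of length at most $\varrho\, d_\lambda(r)$. We treat $\varrho$ as a constant. One can take $\varrho=1$ for routing and $\varrho=2$ for multi-routing in undirected networks with edge costs \cite{AKR}.

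\paragraph{Compressibility}
For abstract requests, the Bayesian ignorance can be $\Omega(n^{1/4})$ (Remark~\ref{rem:abstract}), so some structure is needed. Fix the constant $\gamma=141$. A family of requests is \emph{$b$-compressible}, where $b\ge1$, if the following holds for every length vector $w$ and every $k\ge1$. There is a collection $\mathcal{X}$ of at most $2^{bk}$ sets of requests such that each length vector $\lambda$ with $\|\lambda-w\|_1\le k$ has some $X\in\mathcal{X}$ with
\begin{equation}\label{eq:compress}
\{r: d_\lambda(r)>\gamma\}\;\subseteq\;X\;\subseteq\;\{r:d_\lambda(r)>1\}.
\end{equation}
This property involves neither the costs nor the prior, and $\mathcal{X}$ need not be efficiently computable.

\begin{theorem}\label{thm:general}
Consider a BGND problem with $b$-compressible requests and costs of degree $\alpha$. Given access to a $\beta$-solver and an action oracle, there is an algorithm with BCR $O(\beta b\log N)$ that uses $O(b\log N)$ samples and runs in time $\operatorname{poly}(n,N,b)$.
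\end{theorem}

Besides implying Theorem~\ref{thm:routing}, this gives BCR $O(\beta\Delta\log n\log N)$ whenever all actions contain at most $\Delta$ resources. For edge costs, we also analyze the same algorithm with only two samples.

\begin{theorem}\label{thm:two}
Consider undirected networks with edge costs of degree $\alpha$. There is a polynomial time algorithm that uses two samples and one call to a $\beta$-solver, and whose BCR is
\begin{enumerate}
\item[(a)] $O(\beta)$ for routing requests with a common sink;
\item[(b)] $O(\beta\log^\alpha n+\log^{2\alpha}n)$ for multi-routing requests.
\end{enumerate}
\end{theorem}

\paragraph{Applications}
Known solvers make these results fully polynomial time. Consider undirected routing with energy costs in which $\sigma_e/\xi_e$ is the same on all costly resources. We obtain a constant BCR for edge costs and a common sink using \cite{BGKNPS}, BCR $O(\log^{2\alpha}(nN))$ for edge costs and arbitrary pairs using \cite{Hall}, and a polylogarithmic BCR for vertex costs using \cite{KNPS}. For nonuniform buy-at-bulk costs on edges and vertices, we obtain a polylogarithmic BCR using \cite{CHKS,GH}. We do not design new solvers, so for other costs an efficient algorithm inherits the ratio of the best available one. We also leave open the case of arbitrary pairs in directed networks, and the gap between Theorem~\ref{thm:lower}(b) and our upper bounds for edge costs.

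\subsection{Related Works}
For the costs \eqref{eq:energy} with unrelated parameters, the known general approach replaces $\sigma_e$ by a linear term. This loses a factor $O(Q)$, where $Q=\max\{1,\max_e(\sigma_e/\xi_e)^{1/\alpha}\}$, and $Q$ may be as large as $N$. Ratios of this order are known offline \cite{EKLS18} and online \cite{NW,LLN}, and the same replacement extends \cite{EKLS19} to startup costs with BCR $O(Q)$. The polylogarithmic online algorithms that we know of need uniform edge parameters \cite{Hall} or subadditive costs \cite{CEKP}. Hajiaghayi et al.~\cite{HKLR} study oblivious routing of independent demands with the objective of minimizing the maximum congestion, which is convex.

When a resource has a fixed price regardless of its load, solving a sample and then augmenting its solution is a well-established method. It underlies stochastic Steiner tree and facility location algorithms \cite{GPRS,GGLS}. Grandoni et al.~\cite{GGLMSS} give logarithmic bounds for universal stochastic set cover, and Gupta, Kehne, and Levin~\cite{GKL} extend them to nonidentical distributions and a single sample. The latter paper reduces such problems to random-order online problems by making a mock run on the sample, and our last step is a mock run of this kind. Their reduction requires that augmentation become cheaper as the solution grows, which fails in the presence of congestion. It also requires an online algorithm for the original costs, whereas ours requires only an offline one.

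Our proofs borrow several ideas. Bounding overfitting by description length is Occam's razor \cite{BEHW}. The doubling rule in Lemma~\ref{lem:base} is in the style of Littlestone's Winnow \cite{Lit}. Lemma~\ref{lem:shortcuts} and the way it is applied along a path adapt the emulators of Thorup and Zwick~\cite{TZ} and the constant stretch analysis of Elkin, Gitlitz, and Neiman~\cite{EGN}. The difference is that the size of our description depends on the perturbation and only logarithmically on the graph. Theorem~\ref{thm:two}(b) combines a Steiner forest with sampled demands, as is done in \cite{Hall}.

\subsection{Paper Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the approach. The algorithm appears in Section~\ref{sec:alg}. Section~\ref{sec:bcr} proves Theorem~\ref{thm:general}, and Section~\ref{sec:compress} establishes the compressibility bounds that give Theorem~\ref{thm:routing}. Sections~\ref{sec:two} and~\ref{sec:lower} prove Theorems~\ref{thm:two} and~\ref{thm:lower}.

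\section{Preliminaries}
\label{sec:prelim}
Let $W$ be the expected cost of the solver on a profile drawn from $p$, so that
\[
\Ex[\OPT(t)]\;\le\;W\;\le\;\beta\cdot\Ex[\OPT(t)].
\]
Outside Section~\ref{sec:compress}, $w$ denotes the vector of \emph{unit load costs} $w_e=F_e(1)$. The resources used by a profile $a$ have total $w$-length at most $C(a)$.

\begin{definition*}[Feasible Load Vector]
Choose a random action $a_{i,\tau}$ for every agent $i$ and type $\tau\in T_i$. The vector $f$ with $f_e=\sum_i\sum_\tau p_i(\tau)\Pr[e\in a_{i,\tau}]$ is called \emph{feasible}. The polytope of all feasible vectors is denoted by $\mathcal{L}$.
\end{definition*}

\begin{observation}\label{obs:feasible}
For every length vector $\lambda$, $\min_{f\in\mathcal{L}}\lambda\cdot f=\sum_i\Ex[d_\lambda(t_i)]$. Moreover, if $t\sim p$ and $a$ is a random profile in $A^t$, which may depend on all of $t$, then $\Ex[l^a]\in\mathcal{L}$.
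\end{observation}
\begin{proof}
The minimum is attained by choosing a shortest action for every type. For the second assertion, give $a_{i,\tau}$ the law of $a_i$ conditioned on $t_i=\tau$.
\end{proof}

\begin{lemma}[Rosenthal \cite{Ros}]\label{lem:ros}
If $Y$ is a sum of independent Bernoulli variables and $\Ex[Y]=\mu$, then $\Ex[Y^\alpha]=O(\mu+\mu^\alpha)$.
\end{lemma}

\section{Overview of the Main Challenges and Techniques}
\label{sec:overview}
With convex costs, each agent could imagine the types of the others and play her part in an optimal solution of the imagined instance. The first obstacle is that this fails with startup costs. Agents who imagine different instances switch on different resources, so they must agree in advance on what to share. We let the solver make this choice on $J$ samples. We then replace each $F_e$ by a convex function that spreads the cost of $e$ over its largest sampled load. A resource that no sample uses charges its full cost to each user.

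The second obstacle is overfitting. The solver sees all the sampled requests and may build a network that suits only them. We have to show that the true demand can use the sampled solutions without overloading them and without spending much outside them. By duality, this says that the true demand is not much longer than the sampled demand, for all length vectors in a certain family. The family depends on the samples, so concentration cannot be applied to it directly. However, it lies in an $\ell_1$ ball around the fixed vector $w$, of radius about $JW$. Compressibility permits a union bound over this ball.

The third obstacle is to prove compressibility. A perturbation of total size $k$ may be spread over all $n$ resources, and a path may contain almost all of them. We treat increases and decreases differently. If a path looks short but is in fact long, the decoder can identify it from its endpoints, and each such path makes progress in a multiplicative update. If a path looks long but is in fact short, the decoder cannot identify it. Such paths pass near a small set of landmarks, however, and we describe a sparse set of shortcuts between the landmarks. Both steps have constant distortion. This keeps the overload constant, and therefore keeps $\alpha$ out of the exponent of the logarithm.

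\section{The Algorithm}
\label{sec:alg}
The algorithm, called \texttt{Sample-Price}, has one parameter $J\ge1$.
\begin{enumerate}
\item Draw independent profiles $t^1,\dots,t^J$ from $p$, and run the solver independently on each to obtain $a^1,\dots,a^J$. Let $\kappa_e=\max\{1,l^{a^1}_e,\dots,l^{a^J}_e\}$.
\item For real $x\ge0$ and $f\in\mathbb{R}^E_{\ge0}$, define the \emph{surrogate costs}
\[
\tF_e(x)=F_e(\kappa_e)\left(\frac{x}{\kappa_e}+\Big(\frac{x}{\kappa_e}\Big)^{\alpha}\right),\qquad \tC(f)=\sum_{e\in E}\tF_e(f_e).
\]
\item Draw one more profile $t^0$ and set $x^0=0$. For $i=1,\dots,N$, define the prices
\[
\pi^i_e=\tF_e(x^{i-1}_e+1)-\tF_e(x^{i-1}_e).
\]
Let $s_i$ map every type to the action that the oracle returns under the lengths $\pi^i$. Obtain $x^i$ from $x^{i-1}$ by adding $1$ on each resource of $s_i(t^0_i)$.
\end{enumerate}
The output is $s=(s_1,\dots,s_N)$. Agent $i$ only needs to store the vector $\pi^i$. In a routing problem, she takes a shortest path under $\pi^i$ once her type is realized.

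The function $\tC$ is convex and nondecreasing, and $\tF_e(cx)\le c^\alpha\tF_e(x)$ for $c\ge1$. The analysis is reduced to the following quantity, which is determined by Step~1:
\[
\Psi=\min_{f\in\mathcal{L}}\tC(f).
\]

\begin{lemma}\label{lem:reduce}
The output of \texttt{Sample-Price} satisfies $\Ex[C(s)]\le JW+O(\Ex[\Psi])$.
\end{lemma}
\begin{proof}
An integer load $l$ is either at most $\max_jl_e^{a^j}$ or at least $\kappa_e$. By \eqref{eq:degree}, in both cases $F_e(l)\le\sum_jF_e(l^{a^j}_e)+\tF_e(l)$. Summed over $e$, the first term has expectation $JW$. It therefore suffices to condition on Step~1 and show that the expected surrogate cost of $s$ is $O(\Psi)$. By Lemma~\ref{lem:ros}, every sum $Y$ of independent Bernoulli variables satisfies
\begin{equation}\label{eq:ros}
\Ex[\tF_e(Y)]=O\big(\tF_e(\Ex[Y])\big).
\end{equation}

We first bound the cost of the mock loads $x=x^N$, using the analysis of the greedy algorithm from \cite{LLN}. Take the random actions of a vector attaining $\Psi$, and apply them to $t^0$ independently for different agents. The resulting profile $o\in A^{t^0}$ has $\Ex[\tC(l^o)]=O(\Psi)$ by \eqref{eq:ros}. The oracle's guarantee and convexity give
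\[
\tC(x)=\sum_i\pi^i(s_i(t_i^0))\le\varrho\sum_i\pi^i(o_i)\le\varrho\sum_el^o_e\big(\tF_e(x_e+1)-\tF_e(x_e)\big)\le\varrho\big(\tC(x+l^o)-\tC(x)\big).
\]
For $0<\eta<1$, convexity also gives $\tC(x+l^o)\le\eta^{1-\alpha}\tC(x)+(1-\eta)^{1-\alpha}\tC(l^o)$. Choosing a constant $\eta$ with $\eta^{1-\alpha}\le1+1/(2\varrho)$, we obtain $\Ex[\tC(x)]=O(\Psi)$.

We next compare the real loads with the mock loads by a standard martingale argument (cf.\ \cite{Burk}). Fix $e$. Let $Y_i$ indicate that $e\in s_i(t_i^0)$, let $q_i=\Pr_{\tau\sim p_i}[e\in s_i(\tau)]$, and let $P_i=q_1+\dots+q_i$. Both $q_i$ and $P_i$ are determined by $t^0_1,\dots,t^0_{i-1}$, and given these types, $Y_i$ has mean $q_i$. Hence $\Ex[P_N]=\Ex[x_e]$ and
\[
\Ex[P_N^\alpha]\le\alpha\,\Ex\Big[\sum_iq_iP_i^{\alpha-1}\Big]=\alpha\,\Ex\Big[\sum_iY_iP_i^{\alpha-1}\Big]\le\alpha\,\Ex[x_eP_N^{\alpha-1}].
\]
H\"older's inequality yields $\Ex[P_N^\alpha]\le\alpha^\alpha\Ex[x_e^\alpha]$, so $\Ex[\tF_e(P_N)]\le\alpha^\alpha\Ex[\tF_e(x_e)]$. Given $t^0$, the real load on $e$ is a sum of independent Bernoulli variables with mean $P_N$. Applying \eqref{eq:ros} and summing over $e$ completes the proof.
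\end{proof}

\section{Bounding the BCR with the Compressibility Parameter}
\label{sec:bcr}
In this section the requests are $b$-compressible and $L=\lceil\log_2N\rceil$. We may assume that $W>0$. Otherwise, every type of positive probability has an action whose resources have $F_e\equiv0$, and $\Psi=0$. Let $H$ be the set of resources used by $a^1,\dots,a^J$, and let
\[
\Sigma=\sum_{j=1}^JC(a^j),\qquad B=\Sigma+JW.
\]
Note that $\Ex[\Sigma]=JW$ and $w(H)\le\sum_{e\in H}F_e(\kappa_e)\le\Sigma$. Call a request $r$ \emph{expensive} if $d_w(r)>2W$, and \emph{cheap} otherwise.

\begin{lemma}\label{lem:expensive}
In a profile $t\sim p$, the expected sum of $d_w(t_i)$ over the expensive requests is at most $2W$. Consequently, the expected number of expensive requests is at most $1$.
\end{lemma}
\begin{proof}
We have $d_w(t_i)\le\OPT(t)$ for every $i$. By Markov's inequality, all requests are cheap with probability at least $1/2$. The events that $t_i$ is the only expensive request are disjoint, so independence gives
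\[
W\ge\Ex[\OPT(t)]\ge\frac12\sum_i\Ex\big[d_w(t_i)\mathbf{1}[t_i\text{ is expensive}]\big].\qedhere
\]
\end{proof}

The next lemma shows that the solver cannot overfit.

\begin{lemma}\label{lem:generalize}
If $J\ge bL$, then with probability $1-O(N^{-\alpha})$ there is $f\in\mathcal{L}$ such that
\begin{equation}\label{eq:good}
f_e=O(\kappa_e)\ \text{ for every }e\in E,\qquad\text{and}\qquad\sum_{e\notin H}w_ef_e=O(B).
\end{equation}
\end{lemma}
\begin{proof}
For a set $X$ of requests, let
\[
\mu(X)=\sum_i\Pr[t_i\in X],\qquad\widehat\mu(X)=\frac1J\sum_{j=1}^J\sum_i\mathbf{1}[t^j_i\in X].
\]
Since $J\widehat\mu(X)$ is a sum of independent Bernoulli variables, $\Ex[\exp(-J\widehat\mu(X))]\le\exp(-J\mu(X)/2)$. Thus, for fixed $X$ and $\theta>0$, the inequality
\begin{equation}\label{eq:chernoff}
\mu(X)\le2\widehat\mu(X)+2\theta/J
\end{equation}
fails with probability at most $\exp(-\theta)$.

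Consider the $O(L)$ radii $\Lambda=2^mJW$ with $m$ an integer and $1\le2^m\le12N^\alpha$. For each radius, consider the scales $c_h=2^{-h}\Lambda$, $h=0,\dots,L$. Apply compressibility to the vector $w/c_h$ with $k=2^h$, obtaining a collection $\mathcal{X}_{\Lambda,h}$ of at most $2^{b2^h}$ sets. These collections do not depend on the samples. Put $\theta_h=b2^h+(\alpha+1)L$. By a union bound, \eqref{eq:chernoff} holds with $\theta=\theta_h$ for all $\Lambda$, $h$, and $X\in\mathcal{X}_{\Lambda,h}$, except with probability $O(L^2)\exp(-(\alpha+1)L)=O(N^{-\alpha})$. Also, $\Sigma\le N^\alpha JW$ except with probability $N^{-\alpha}$. Assume that both events occur, and fix the radius $\Lambda$ with $3B\le\Lambda<6B$.

Let $w'$ be zero on $H$ and equal to $w$ elsewhere, and let $\mathcal{Y}=\{y\ge0:y\cdot\kappa\le B\}$. We claim that
\begin{equation}\label{eq:dual}
\sum_i\Ex[d_{w'+y}(t_i)]=O(B)\qquad\text{for every }y\in\mathcal{Y}.
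\end{equation}
Fix $y\in\mathcal{Y}$ and write $\lambda=w'+y$. As $\kappa_e\ge1$, we have $\|y\|_1\le B$. Therefore $d_\lambda\le d_w+B$ and $\|\lambda-w\|_1\le B+w(H)\le\Lambda$. By Lemma~\ref{lem:expensive}, the expensive requests contribute at most $2W+B\le3B$ to \eqref{eq:dual}.

A cheap request $r$ has $d_\lambda(r)\le2W+B\le\Lambda$. By considering the smallest $h$ with $d_\lambda(r)>\gamma c_h$, if there is one, we see that
\[
d_\lambda(r)\le\frac{\gamma\Lambda}{N}+2\gamma\sum_{h=0}^Lc_h\mathbf{1}[d_\lambda(r)>\gamma c_h].
\]
Since $\|\lambda/c_h-w/c_h\|_1\le2^h$, some $X\in\mathcal{X}_{\Lambda,h}$ satisfies \eqref{eq:compress} for $\lambda/c_h$. For this set, \eqref{eq:chernoff} gives
\[
\mu(\{d_\lambda>\gamma c_h\})\le2\widehat\mu(\{d_\lambda>c_h\})+2\theta_h/J.
\]
Moreover, $\sum_hc_h\mathbf{1}[z>c_h]\le2z$ for every $z\ge0$. The cheap requests therefore contribute at most
\[
\gamma\Lambda+\frac{8\gamma}{J}\sum_{j,i}d_\lambda(t^j_i)+\frac{4\gamma}{J}\sum_{h=0}^Lc_h\theta_h .
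\]
The sampled actions lie in $H$, where $\lambda=y$, so $\frac1J\sum_{j,i}d_\lambda(t_i^j)\le y\cdot\kappa\le B$. Finally, $\sum_hc_h\theta_h=O(\Lambda bL)=O(BJ)$. This proves \eqref{eq:dual}.

By Observation~\ref{obs:feasible} and the minimax theorem,
\[
\min_{f\in\mathcal{L}}\Big(w'\cdot f+B\max_e\frac{f_e}{\kappa_e}\Big)=\min_{f\in\mathcal{L}}\max_{y\in\mathcal{Y}}\,(w'+y)\cdot f=\max_{y\in\mathcal{Y}}\sum_i\Ex[d_{w'+y}(t_i)]=O(B).
\]
A minimizer $f$ satisfies \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run \texttt{Sample-Price} with $J=2\lceil bL\rceil$, and split the samples of Step~1 into two halves. Call a half \emph{good} if the conclusion of Lemma~\ref{lem:generalize} holds for that half alone. Adding samples can only increase $\kappa$, $H$, and $B$. Hence, if either half is good, then some $f\in\mathcal{L}$ satisfies \eqref{eq:good} for the whole sample. In this case $\tF_e(f_e)=O(F_e(\kappa_e))$ for $e\in H$. For $e\notin H$ we have $\kappa_e=1$ and $f_e=O(1)$, so $\tF_e(f_e)=O(w_ef_e)$. It follows that $\Psi=O(B)$, and $\Ex[B]=2JW$.

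If neither half is good, let $f$ be the expected load vector of the solver, which is feasible by Observation~\ref{obs:feasible}. It satisfies $f_e\le N$ and $w\cdot f\le NW$, so $\Psi\le2N^\alpha(\Sigma+W)$. The cost of each half is independent of whether the other half is good. Therefore
\[
\Ex\big[(\Sigma+W)\mathbf{1}[\text{neither half is good}]\big]=O(N^{-\alpha})\cdot(J+1)W .
\]
Altogether $\Ex[\Psi]=O(JW)$, and Lemma~\ref{lem:reduce} gives $\Ex[C(s)]=O(\beta J)\cdot\Ex[\OPT(t)]$.
\end{proof}

\section{Compressibility Parameters}
\label{sec:compress}
In this section $w$ is an arbitrary length vector. To prove $b$-compressibility up to a constant factor in $b$, it suffices to describe a set $X$ satisfying \eqref{eq:compress} by $O(bk)$ bits to a decoder who knows $w$, $k$, and the requests. We use the fact that at most $(2n+1)^k$ vectors in $\mathbb{Z}^n$ have $\ell_1$ norm at most $k$.

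\begin{observation}
Requests whose actions contain at most $\Delta$ resources are $O(\Delta\log n)$-compressible.
\end{observation}
\begin{proof}
Round each coordinate of $\lambda-w$ toward zero to a multiple of $1/\Delta$, and let $\lambda'$ be $w$ plus the result. There are at most $(2n+1)^{\Delta k}$ choices for $\lambda'$, and $|d_{\lambda'}-d_\lambda|\le1$. Take $X=\{r:d_{\lambda'}(r)>2\}$.
\end{proof}

We turn to routing. After subdividing every edge, the resources are the $n$ vertices of a graph. The length of a path is the sum over its vertices, including both ends. As before, $d_\lambda(u,u)=0$, and we put $d_\lambda(u,v)=\infty$ if there is no $(u,v)$-path. The triangle inequality holds for $d_\lambda$.

\subsection{Increased Lengths}
The first step gives the decoder lengths that underestimate no distance by much.

\begin{lemma}\label{lem:base}
In a directed or undirected graph, let $\|\lambda-w\|_1\le k$ with $k\ge1$. There is a length vector $\hw$, described by $O(k\log^2n)$ bits, such that
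\begin{enumerate}
\item[(i)] $d_\lambda(u,v)\le2d_{\hw}(u,v)+1$ for all $u,v$;
\item[(ii)] the \emph{excess} $g=\max\{\hw-\lambda,0\}$ satisfies $\|g\|_\infty\le3$ and $\|g\|_1=O(k\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Round each coordinate of $\lambda-w$ toward zero to an integer, and let $w^1\ge0$ be $w$ plus the result. This takes $O(k\log n)$ bits. We have $\|\lambda-w^1\|_\infty<1$ and $\|\lambda-w^1\|_1\le k$. Put $y=\max\{\lambda-w^1,0\}$.

Number the edges. Under positive lengths, call a shortest $(u,v)$-path \emph{canonical} if, among all shortest $(u,v)$-paths, it minimizes the sum of $2^j$ over the numbers $j$ of its edges. It is unique, and its subpaths are canonical.

Start with $z_v=1/n$ for all $v$. As long as some path $P$ that is canonical under $w^1+z$ satisfies $y(P)\ge1\ge z(P)$, double $z$ on $P$. A coordinate is doubled only when it is at most $1$. Hence $z\le2$ throughout, and each coordinate is doubled at most $\log_2(2n)$ times. Summing $y(P)$ over the rounds shows that there are at most $k\log_2(2n)$ rounds. Each round adds at most $1$ to $\|z\|_1$, and the decoder can repeat it given the two ends of $P$. The final vector $\hw=w^1+z$ thus has the required description and satisfies (ii).

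For (i), let $P$ be canonical under $\hw$. Cut it into consecutive pieces, closing a piece as soon as its $y$-length reaches $1$. A closed piece is canonical and has $y$-length in $[1,2)$, so its $z$-length exceeds $1$ by the stopping rule. Thus $y(P)\le2z(P)+1$, and $\lambda(P)\le w^1(P)+y(P)\le2\hw(P)+1$.
\end{proof}

\begin{theorem}\label{thm:sink}
Routing requests with a common sink in a directed network are $O(\log^2n)$-compressible.
\end{theorem}
\begin{proof}
Take $\hw$ and $g$ from Lemma~\ref{lem:base}, and a tree of $\lambda$-shortest paths to the sink $v^*$. Scan the tree from the leaves upward. Whenever the remaining subtree of a vertex has total excess at least $1$, mark that vertex and cut off its subtree. Also mark $v^*$. At most $\|g\|_1+1$ vertices are marked, and the tree path from any vertex to its first marked vertex has excess at most $4$.

Describe $\hw$ and the set $M$ of marked vertices $v$ with $d_\lambda(v,v^*)\le1$. Let $X$ consist of the requests $(u,v^*)$ with $d_{\hw}(u,M)>5$. If $d_\lambda(u,v^*)\le1$, then the first marked vertex on the path of $u$ lies in $M$ and is at $\hw$-distance at most $5$, so $(u,v^*)\notin X$. Conversely, if $(u,v^*)\notin X$, then $d_\lambda(u,v^*)\le11+1\le\gamma$ by Lemma~\ref{lem:base}(i).
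\end{proof}

\subsection{Decreased Lengths}
For arbitrary pairs, we cannot afford to describe all distances between the marked vertices. We use a sparse set of shortcuts instead. Let
\[
r_i=100\cdot9^i,\qquad I=\lfloor\log_2\log_2(2n)\rfloor,\qquad R=r_I=O(\log^{3.2}n).
\]
In a pseudometric, a \emph{shortcut} is a pair of points at distance at most $6r_i$, labeled with such an index $i\in\{0,\dots,I\}$. Its \emph{weight} is $6r_i$.

\begin{lemma}\label{lem:shortcuts}
Let $(M,d)$ be a pseudometric on at most $n$ points, possibly with infinite distances. There is a set of at most $3(I+1)|M|$ shortcuts with the following property. Every $u\in M$ has a radius $r(u)\in[100,R]$ such that each $v\in M$ with $d(u,v)\le r(u)$ is joined to $u$ by a sequence of shortcuts of total weight at most $18r(u)$.
\end{lemma}
\begin{proof}
Let $n_i=2^{2^i-1}$, so that $n_0=1$, $n_{i+1}=2n_i^2$, and $n_{I+1}>n$. A point is \emph{$i$-dense} if its closed ball of radius $r_i$ contains at least $n_i$ points. The \emph{level} of $u$ is the largest $i$ for which $u$ is $i$-dense, and we set $r(u)=r_i$ for this $i$.

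Fix $i\le I$. Let $Y$ be a maximal set of $i$-dense points whose balls of radius $r_i$ are disjoint. Then $|Y|\le|M|/n_i$, and every $i$-dense point is within $2r_i$ of $Y$. For each $v$ with $d(v,Y)\le3r_i$, let $\phi(v)$ be a nearest point of $Y$, and add the shortcut $\{v,\phi(v)\}$. For each $u$ of level $i$, add shortcuts from $\phi(u)$ to all points of $Y$ within distance $6r_i$ of $\phi(u)$. All these shortcuts receive the label $i$.

The points of $Y$ joined to $\phi(u)$ in the second step have disjoint balls of at least $n_i$ points each. These balls lie within distance $9r_i=r_{i+1}$ of $u$. As $u$ is not $(i+1)$-dense, there are fewer than $n_{i+1}/n_i=2n_i$ of them. Hence at most $|M|+2n_i|Y|\le3|M|$ shortcuts have label $i$.

Finally, suppose that $u$ has level $i$ and $d(u,v)\le r_i$. Then $d(v,Y)\le3r_i$ and $d(\phi(u),\phi(v))\le2r_i+r_i+3r_i$. The sequence $u,\phi(u),\phi(v),v$ is as required.
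\end{proof}

\begin{theorem}\label{thm:undirected}
Routing requests in an undirected network are $O(\log^6n)$-compressible.
\end{theorem}
\begin{proof}
Multiply all lengths by $R$. Now $\|\lambda-w\|_1\le Rk$, and we have to separate the distances at most $R$ from those larger than $141R$. Take $\hw$ and $g$ from Lemma~\ref{lem:base}.

Call a path $P$, possibly a single vertex, \emph{discounted} if $g(P)\ge1$ and $\hw(P)\le5$. Let $U$ be the set of vertices that lie on discounted paths. Choose a maximal family of vertex-disjoint discounted paths, and let the set $M$ of \emph{landmarks} contain one vertex from each. Then $|M|\le\|g\|_1=O(Rk\log n)$. By maximality, every $x\in U$ has a landmark $m(x)$ with $d_{\hw}(x,m(x))\le10$. Apply Lemma~\ref{lem:shortcuts} to $(M,d_\lambda)$. The description consists of $\hw$ and the shortcuts, and its length is
\[
O(Rk\log^2n)+O(|M|\,I\log n)=O(k\log^6n).
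\]

The decoder forms a weighted graph that contains the shortcuts and, for every pair $u,v$, an edge of weight $2d_{\hw}(u,v)+1$. Let $D$ be the distance in this graph, and let $X=\{(u,v):D(u,v)>141R\}$. By Lemma~\ref{lem:base}(i) and the triangle inequality, $D\ge d_\lambda$. Thus $X$ contains all pairs with $d_\lambda(u,v)>141R$. Note also that
\begin{equation}\label{eq:landmark}
d_\lambda(x,m(x))\le D(x,m(x))\le21\qquad\text{for }x\in U.
\end{equation}
It remains to show that $d_\lambda(u,v)\le R$ implies $D(u,v)\le141R$.

\begin{claim}\label{clm:gap}
If an $(x,x')$-path $P$ has no interior vertex in $U$, then $D(x,x')\le10\lambda(P)+23$.
\end{claim}
\begin{proof}
Remove the ends of $P$ that belong to $U$. Each has $\hw$-length at most $5$. Cut the rest into consecutive pieces, closing a piece as soon as its excess reaches $1$. A closed piece has excess less than $4$. It avoids $U$, so it is not discounted and its $\hw$-length exceeds $5$. Its $\lambda$-length therefore exceeds $1$. The total excess of the pieces is thus at most $4\lambda(P)+1$, and $\hw(P)\le5\lambda(P)+11$. The claim follows since $D(x,x')\le2\hw(P)+1$.
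\end{proof}

Let $P$ be a $(u,v)$-path with $\lambda(P)\le R$. If $P$ avoids $U$, we are done by Claim~\ref{clm:gap}. Otherwise, move from $u$ to the first vertex of $U$ on $P$, at a $D$-cost of at most $10R+23\le11R$.

Suppose that we are at $x\in U\cap P$, and put $r=r(m(x))\ge100$. Let $x'$ be the last vertex of $U\cap P$ with $d_\lambda(x,x')\le r/2$. It is $x$ itself or a later vertex. By \eqref{eq:landmark}, $d_\lambda(m(x),m(x'))\le r/2+42\le r$, so Lemma~\ref{lem:shortcuts} gives
\[
D(x,x')\le18r+42\le19r.
\]
If no vertex of $U$ follows $x'$ on $P$, we reach $v$ from $x$ at a cost of at most $19R+11R$. Otherwise, let $x''$ be the next such vertex. The choice of $x'$ implies that the subpath $P[x,x'']$ has $\lambda$-length larger than $r/2$. Using Claim~\ref{clm:gap} between $x'$ and $x''$, we get
\[
D(x,x'')\le19r+10\lambda(P[x,x''])+23\le50\lambda(P[x,x'']),
\]
and we continue from $x''$. Every vertex belongs to at most two of the subpaths $P[x,x'']$, so these moves cost at most $100R$ in total. Hence $D(u,v)\le11R+100R+30R=141R$.
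\end{proof}

Theorem~\ref{thm:routing} follows by using Theorems~\ref{thm:undirected} and~\ref{thm:sink} in Theorem~\ref{thm:general}.

\section{Edge Costs and Two Samples}
\label{sec:two}
This section proves Theorem~\ref{thm:two}. Run \texttt{Sample-Price} with $J=1$, and write $l'=l^{a^1}$. For the analysis, draw an independent \emph{fresh} profile $t\sim p$. Suppose that $f$ is a convex combination of load vectors of profiles in $A^t$, chosen with knowledge of $t$ and of Step~1. By Observation~\ref{obs:feasible} and Jensen's inequality,
\begin{equation}\label{eq:ghost}
\Ex[\Psi]\le\Ex[\tC(f)].
\end{equation}

Let $\mathcal{G}$ be the list of unordered pairs $\{t_i,t^1_i\}$. Given $\mathcal{G}$, independent fair coins decide which request of each pair is fresh and which is sampled. Let $Z$ be a forest of minimum $w$-length that connects all pairs of all $2N$ requests, chosen as a function of $\mathcal{G}$. Then $\Ex[w(Z)]\le2\Ex[\OPT(t)]$. We route the fresh requests on $Z$ and on the sampled solution, and bound their cost as follows.

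\begin{lemma}\label{lem:split}
If $0\le x\le c(l'_e+q)$, where $c\ge1$ and $q\in\{0\}\cup[1,\infty)$, then $\tF_e(x)\le2(2c)^\alpha\big(F_e(l'_e)+w_eq^\alpha\big)$.
\end{lemma}
\begin{proof}
We have $\tF_e(x)\le(2c)^\alpha\tF_e(\max\{l'_e,q\})$ and $\tF_e(l'_e)=2F_e(l'_e)$. If $q>l'_e$, then $q\ge\kappa_e$, and \eqref{eq:degree} gives $\tF_e(q)\le2F_e(\kappa_e)(q/\kappa_e)^\alpha\le2w_eq^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(a)]
We may take $Z$ to be a tree containing the sink and all $2N$ sources. Fix a closed walk from the sink that traverses each edge of $Z$ twice, and list the sources in the order of their first visits. The walk and the tie-breaking are fixed before the coins are tossed.

Follow the walk while maintaining a queue. A fresh source joins the queue. A sampled source removes three members of the queue, or all of them if there are fewer, and these continue to the sink along its path in $a^1$. Members that are never removed reach the sink with the walk. After shortening the routes to paths, the loads satisfy $f_e\le3l'_e+q_e$. Here $q_e$ is the sum of the queue lengths during the two traversals of $e$, and $q_e=0$ for $e\notin Z$.

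For an interval $K$ of the list, let $Y_K$ be the number of its fresh sources minus three times the number of its sampled sources. The queue length at a given position is the maximum of $Y_K$ over the intervals ending there, including the empty interval. Given $\mathcal{G}$, the expectation of $(3/2)^{Y_K}$ is a product over the agents. An agent with one source in $K$ contributes $\frac12(\frac32+\frac8{27})<0.9$, and an agent with two contributes $\frac49<0.9^2$. Hence every queue length $Y$ satisfies
\[
\Ex\big[(3/2)^Y\mid\mathcal{G}\big]\le\sum_{j\ge0}0.9^j=10,
\]
and so $\Ex[q_e^\alpha\mid\mathcal{G}]=O(1)$. Lemma~\ref{lem:split} and \eqref{eq:ghost} give $\Ex[\Psi]=O(W+\Ex[w(Z)])=O(W)$. Now apply Lemma~\ref{lem:reduce}.
\end{proof}

For multi-routing we use decomposition trees. The leaves of such a tree are the vertices of a graph. Each tree node is mapped to a graph vertex, with the leaves mapped to themselves. Each tree edge $\varphi$ is mapped to a path $P_\varphi$ between the images of its ends. Let $S_\varphi$ be the set of leaves on one side of $\varphi$, and let $\delta(S)$ be the set of graph edges leaving $S$.

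\begin{lemma}[R\"acke \cite{Racke}]\label{lem:racke}
Every connected undirected graph with at most $n$ vertices and positive edge capacities $c$ has a random decomposition tree such that, for every edge $e$,
\[
\Ex\Big[\sum_{\varphi:\,e\in P_\varphi}c(\delta(S_\varphi))\Big]=O(\log n)\cdot c_e .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
For a vertex set $S$, let $\nu(S)$ and $\nu'(S)$ be the numbers of fresh and sampled requests, respectively, that contain a pair separated by $S$. Clearly $\nu'(S)\le l'(\delta(S))$. A pair is separated exactly when its path in $Z$ has an odd number of edges in $\delta(S)$. Thus both counts depend on $S$ only through $\delta(S)\cap Z$, and they vanish if this set is empty. Let $\Gamma\ge1$ be the smallest number such that
\[
\nu(S)\le2\nu'(S)+\Gamma\,|\delta(S)\cap Z|\qquad\text{for all }S.
\]
Since $\frac12(\frac32+\frac49)<1$, a product over the agents shows that $\Ex[(3/2)^{\nu(S)-2\nu'(S)}\mid\mathcal{G}]\le1$. The forest has at most $n^j$ subsets of $j$ edges. So for $x\ge1$ we have $\Pr[\Gamma>x\mid\mathcal{G}]\le\sum_{j\ge1}(n(2/3)^x)^j$, which implies $\Ex[\Gamma^\alpha\mid\mathcal{G}]=O(\log^\alpha n)$.

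Set $c_e=2l'_e+\Gamma\cdot\mathbf{1}[e\in Z]$, so that $\nu(S)\le c(\delta(S))$ for all $S$. Apply Lemma~\ref{lem:racke} to each component of the support of $c$. Serve each fresh request by the union of the paths $P_\varphi$ over the tree edges that separate one of its pairs. The path $P_\varphi$ is then used by $\nu(S_\varphi)\le c(\delta(S_\varphi))$ requests. Averaging over the trees gives loads $f_e=O(\log n)\cdot c_e$. By Lemma~\ref{lem:split} and \eqref{eq:ghost},
\[
\Ex[\Psi]=O(\log^\alpha n)\cdot\big(W+\Ex[\Gamma^\alpha w(Z)]\big)=O(\beta\log^\alpha n+\log^{2\alpha}n)\cdot\Ex[\OPT(t)].
\]
Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}
Both constructions for Theorem~\ref{thm:lower} have a parameter $m$. Every agent has one non-idle request, and she is \emph{active}, meaning that she draws this request, with probability $\varepsilon=1/(2m)$. A strategy is then a single path. For any $j\le m$ agents,
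\begin{equation}\label{eq:active}
\Pr[\text{at least one of them is active}]\;\ge\;j\varepsilon(1-\varepsilon)^{m-1}\;\ge\;j\varepsilon/2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Take $N=2m^2$ agents with distinct sources and a common sink. For each set of $m$ agents, add a hub vertex adjacent to their sources and to the sink. In the directed version, orient the edges toward the sink. A hub costs $1$ if it is used, and all other resources are free. The expected number of active agents is $m$, so $\Ex[\OPT(t)]\le2$. In any strategy profile, each hub is the first hub of at most $m$ agents. By \eqref{eq:active}, the expected cost is at least $\varepsilon N/2=m/2$. Finally, $\log n=O(m\log m)$.
\end{proof}

With edge costs, a path can reach any hub cheaply through the terminals of other agents. To prevent this we use high girth twice, within each hub and between the hubs. For all $d,g\ge3$ there is a $d$-regular graph of girth at least $g$ with $d^{O(g)}$ vertices \cite{ES}. For all $m,g\ge3$ and $D\ge2$ there is an $m$-uniform $D$-regular hypergraph with at most $4(mD)^{g+1}$ vertices whose incidence graph has girth at least $2g$ \cite{EL}.

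\paragraph{The Network}
Fix an integer $K\ge3$. Let $G_0$ be a $K^2$-regular graph of girth larger than $K$ with $m=K^{O(K)}$ edges, and hence $2m/K^2$ vertices. Put $D=K\varepsilon^{-(m-1)}$, and take a hypergraph as above with $g=K$. Its $N$ vertices are the agents, and agent $i$ has the request $(u_i,v_i)$ between two private terminals.

For each hyperedge $h$, add a star whose leaves, called \emph{ports}, are a copy of the vertex set of $G_0$. Its edges, called \emph{spokes}, have cost $1+(l/N)^\alpha\le2$ at load $l\ge1$. Match the members of $h$ bijectively with the edges of $G_0$. If $i$ is matched with $\{\omega,\omega'\}$, join $u_i$ to the port $\omega$ and $v_i$ to the port $\omega'$ by \emph{light} edges of cost $l^\alpha/K$. The network has $n=O(ND)$ resources, so $\log\log n=O(K\log K)$.

\begin{lemma}\label{lem:opt}
$\Ex[\OPT(t)]\le10\varepsilon N/K$.
\end{lemma}
\begin{proof}
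Select each hyperedge whose members are all active, independently with probability $(\ln K)/K$. Given that $i$ is active, each of her $D$ hyperedges is selected with probability $(\ln K)/D$. These events are independent, since the hyperedges meet only in $i$. So none of them is selected with probability at most $1/K$.

Route each active agent over two of her own light edges and two spokes, using the star of a selected hyperedge if she has one. The light edges cost $2\varepsilon N/K$ in expectation. The spokes used by agents without a selected hyperedge cost at most $4\varepsilon N/K$. The expected number of selected hyperedges is $\varepsilon N(\ln K)/m$, and each of their stars costs at most $4m/K^2$. This adds at most $4\varepsilon N/K$.
\end{proof}

\begin{lemma}\label{lem:girth}
Every $(u_i,v_i)$-path with fewer than $K$ light edges uses a spoke of a hyperedge that contains $i$.
\end{lemma}
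\begin{proof}
Project the path $P$ to the incidence graph, mapping $u_j$ and $v_j$ to $j$ and each star to its hyperedge. We obtain a closed walk of length less than $K$ that visits $i$ only at its ends. By the girth bound, its edges form a tree. In a tree, a walk that leaves a vertex first returns to it along the same edge. In particular, $P$ begins and ends with light edges to two ports $\omega,\omega'$ of the same hyperedge $h\ni i$.

Suppose that $P$ uses no spoke of $h$, and list the ports of $h$ that it visits as $\omega=\omega_0,\dots,\omega_q=\omega'$. They are distinct, and $q<K$. Between two consecutive ports, the projected walk leaves $h$ and returns along the same incidence edge $hj$, with $j\ne i$. Only two light edges project to $hj$, and their ports are the ends of the edge of $G_0$ matched with $j$. Thus $\omega_0,\dots,\omega_q$ is a path in $G_0$ that avoids the edge $\{\omega,\omega'\}$ matched with $i$. This gives a cycle of length at most $K$ in $G_0$, a contradiction.
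\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Fix a strategy profile. Since $l^\alpha\ge l$, each agent whose path has at least $K$ light edges contributes at least $\varepsilon$ to the expected cost of the light edges. Assign every other agent to a hyperedge given by Lemma~\ref{lem:girth}. A hyperedge receives $j\le m$ agents, and by \eqref{eq:active} its star has expected cost at least $j\varepsilon/2$. The profile therefore costs at least $\varepsilon N/2$. By Lemma~\ref{lem:opt}, the Bayesian ignorance is at least $K/20=\Omega(\log\log n/\log\log\log n)$.
\end{proof}

\begin{remark}\label{rem:abstract}
No polylogarithmic bound holds for all BGND problems. Take a prime $q\in[N^2,2N^2]$, and let the resources be the points of $\mathbb{F}_q^2$, each of cost $1$ if used. The type of agent $i$ is a uniform $\tau_i\in\mathbb{F}_q$, and her actions are the graphs of the polynomials $P$ of degree less than $N$ with $P(i)=\tau_i$. By interpolation, $\OPT(t)=q$. Under any strategy profile, two given agents choose the same polynomial with probability at most $1/q$, and otherwise their actions share at most $N-1$ points. The expected cost is thus at least $Nq-\binom N2N\ge Nq/2$, and the Bayesian ignorance is at least $N/2=\Omega(n^{1/4})$.
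\end{remark}

\end{document}
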